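\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\names}{\mathbb{A}}
\newcommand{\barA}{\overline{\mathbb{A}}}
\newcommand{\barS}{\overline{S}}
\newcommand{\new}[1]{{\mathord{|}}#1}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Perm}{\mathsf{Perm}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\ran}{\mathsf{ran}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\degree}{\mathsf{deg}}
\newcommand{\seq}{\subseteq}
\newcommand{\xto}[1]{\xrightarrow{\,#1\,}}
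\newcommand{\abs}[1]{\langle #1\rangle}

\title{Inclusion of Nominal B\"uchi Automata without Name Dropping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"uchi RNNAs are nondeterministic automata for infinite words over an
infinite alphabet whose transitions can bind names. Urbat, Hausmann, Milius
and Schr\"oder proved that their inclusion problem is decidable in
parametrized polynomial space, under both bar language and data language
semantics. We give a short, self-contained proof of this theorem that attains
the original space bound. We \emph{link} each unbarred letter of a string to
the previous occurrence of its name. Two strings are then
$\alpha$-equivalent iff they have the same links, and a data word is an
instance of a string iff it has all the links of that string. Both conditions
can be checked letter by letter, with a partial injection as the only memory.
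A single product construction therefore reduces both inclusion problems to
inclusion of finite B\"uchi automata. The proof uses neither name dropping,
nor strong nominal sets, nor K\H{o}nig's lemma.
\end{abstract}

\section{Introduction}

Over infinite alphabets, nondeterminism usually comes at the price of an
undecidable inclusion problem, as it does for register
automata~\cite{KF94}. \emph{Regular nondeterministic nominal automata
(RNNAs)}~\cite{SKMW17} are an exception. They read \emph{bar strings}, in
which a letter $\new a$ binds the name $a$ in the rest of the string. Taking
the accepted strings modulo $\alpha$-equivalence gives the \emph{bar language}
of an automaton, and erasing the bars from all representatives gives its
\emph{data language}. Urbat, Hausmann, Milius and Schr\"oder~\cite{UHMS21}
equipped RNNAs with B\"uchi acceptance. Their main theorem says that inclusion
is decidable in parametrized polynomial space under both semantics.

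The obstacle is that the set of strings literally accepted by an RNNA need not
be closed under $\alpha$-equivalence. The original proof removes it by
changing the automaton. The state set is first made into a strong nominal set,
and states are then allowed to forget names. To justify this
\emph{name-dropping modification}, and the restriction to a finite alphabet
that follows it, finite runs are transformed by induction and infinite runs
are recovered by K\H{o}nig's lemma.

In the present paper, we leave the automaton and its runs as they are, and
compare strings instead. For a bar string $w$, let $\lambda_w$ map each
position holding an unbarred letter to the previous position with the same
name, or to the name itself if there is no such position. Then
\[
  v=_\alpha w \iff \lambda_v=\lambda_w,
  \qquad\qquad
  u \text{ is a data word represented by } w \iff \lambda_w\seq\lambda_u .
\]
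Equality and containment of links can be checked from left to right by
remembering which names of the two strings were last seen at the same
position. We run this check alongside an RNNA and pass to orbits, which yields
a finite B\"uchi automaton. This gives the theorem for both semantics
(Theorem~\ref{thm:main}). Apart from basic facts on nominal sets, the only
result we import is that inclusion of finite B\"uchi automata is in
$\mathrm{PSPACE}$.

\paragraph{Related Work}
The theorem is due to Urbat et al.~\cite{UHMS21}, and its finite-word version
and name dropping are due to Schr\"oder et al.~\cite{SKMW17}. From these papers
we keep the plan of reducing to an alphabet with one name more than the degree
of the left-hand automaton, and the idea of testing data language inclusion on
words in which all bound names are distinct. Name dropping has remained the
standard tool in the area, e.g.\ for trees~\cite{PS24} and for automata with
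deallocation~\cite{PMS26}.

Our ingredients have precedents. Links are a variant of Baker's encoding of
parameterized strings by previous occurrences~\cite{Baker93}, and of the class
successor relation on data words~\cite{BDMSS11}. Nameless descriptions of
$\alpha$-equivalence go back to de~Bruijn~\cite{dB72}, and Frank et
al.~\cite{FMRU25} use normal forms of this kind for bar strings. Closest in
technique is the treatment of session automata by Bollig et
al.~\cite{BHLM14}. For finite words and global freshness, they reuse registers
greedily and relate symbolic words by tracking partial injections between
registers; Lemmas~\ref{lem:match} and~\ref{lem:few} adapt these two ideas.
Passing to orbits is standard in nominal automata theory~\cite{BKL14}. Our
contribution is the resulting proof, and in particular the observation that
linking to the previous occurrence of a name, rather than to its binder, turns
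the data language semantics into containment of partial maps.

\section{Preliminaries: Nominal Sets}

We need only a few notions from~\cite{Pitts13}. Let $\names$ be a countably
infinite set of \emph{names}, disjoint from $\mathbb{N}$, and let
$\Perm(\names)$ be the group of permutations of $\names$ that move finitely
many names. We write $(a\,b)$ for the swap of $a$ and $b$. Given an action of
$\Perm(\names)$ on a set $X$, a set of names \emph{supports} $x\in X$ if every
permutation fixing these names also fixes $x$. The set $X$ is \emph{nominal}
if each $x\in X$ has a finite support. There is then a least one, $\supp(x)$,
and $\supp(\pi\cdot x)=\pi[\supp(x)]$. A nominal set is \emph{orbit-finite} if
the action has finitely many orbits, and a subset is \emph{equivariant} if it
is closed under the action.

Permutations act componentwise on tuples and words, and
$\supp(x,y)=\supp(x)\cup\supp(y)$. The \emph{abstraction} $\abs{a}x$ is the
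class of $(a,x)$ under the equivalence that identifies $(a,x)$ with
$(b,(a\,b)\cdot x)$ for all $b\notin\supp(a,x)$. Abstractions form a nominal
set with $\pi\cdot\abs{a}x=\abs{\pi(a)}(\pi\cdot x)$ and
$\supp(\abs{a}x)=\supp(x)\setminus\{a\}$.

\section{\texorpdfstring{$\alpha$}{Alpha}-Equivalence via Links}

For $S\seq\names$ put $\barS=S\cup\{\new a : a\in S\}$. We call $a$ a
\emph{plain letter} and $\new a$ a \emph{bar letter}, and say that both
\emph{carry} the name $a$. A \emph{bar string} is a finite or infinite word
over $\barA$, with positions numbered from $1$. A name \emph{occurs} in it if
some letter carries that name. Erasing all bars from $w$ gives the \emph{data
word} $\ub(w)$. Infinite strings may contain infinitely many names.

\begin{defn}[$\alpha$-equivalence~\cite{SKMW17,UHMS21}]
On finite bar strings, $=_\alpha$ is the equivalence generated by the pairs
$(x\,\new a\,v,\ x\,\new b\,v')$ with $\abs{a}v=\abs{b}v'$, that is, by the
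\emph{renaming steps}
\[
  x\,y\ \longmapsto\ x\,((a\,b)\cdot y),
  \qquad\text{where $y$ begins with $\new a$ and $b$ does not occur in $y$.}
\]
Two infinite bar strings are \emph{$\alpha$-equivalent} if their prefixes of
length $n$ are $\alpha$-equivalent for every $n$. The class of $w$ is written
$[w]_\alpha$.
\end{defn}

\begin{lemma}[Cleaning]\label{lem:clean}
Let $c_1,c_2,\ldots$ be distinct names that do not occur in the bar string
$w$. There is $\widehat w=_\alpha w$ such that, for every bar position $n$ of
$w$, the $n$-th letter of $\widehat w$ is $\new{c_n}$ and $c_n$ does not occur
before position $n$.
\end{lemma}

\begin{proof}
Visit the bar positions $n$ from left to right. If the current letter at $n$
is $\new a$, apply $(a\,c_n)$ to the suffix starting at $n$. Just before this,
the only names present are those of $w$ and $c_1,\ldots,c_{n-1}$. So the
operation is a renaming step on each finite prefix of length at least $n$, and
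it leaves shorter prefixes unchanged. Every prefix thus stabilizes after
finitely many steps, and the limit is the required string.
\end{proof}

\begin{defn}[Links]
For a bar string $w$, let $\last_w(n,a)$ be the largest position $i\le n$
whose letter carries $a$, and put $\last_w(n,a)=a$ if there is none. The
\emph{link map} $\lambda_w$ is the partial map defined exactly on the plain
positions of $w$ by
\[
  \lambda_w(n)=\last_w(n-1,a)\qquad\text{if the $n$-th letter of $w$ is $a$.}
\]
\end{defn}

\noindent We regard partial maps as sets of pairs. Since $\last_w$ ignores
bars,
\begin{equation}\label{eq:restrict}
  \text{$\lambda_w$ is the restriction of $\lambda_{\ub(w)}$ to the plain
  positions of $w$.}
\end{equation}

\begin{expl}
For distinct names $a,b,c$, the string $w=\new a\,\new b\,a\,c\,\new a\,a$ has
the links $3\mapsto 1$, $4\mapsto c$ and $6\mapsto 5$. The data word
$\ub(w)=abacaa$ has in addition $1\mapsto a$, $2\mapsto b$ and $5\mapsto 3$.
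\end{expl}

\begin{proposition}\label{prop:links}
Let $v,w\in\barA^\omega$ and $u\in\names^\omega$.
\begin{enumerate}
\item $v=_\alpha w$ if and only if $\lambda_v=\lambda_w$.
\item $u=\ub(w')$ for some $w'=_\alpha w$ if and only if
  $\lambda_w\seq\lambda_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item The link at position $n$ depends only on the first $n$ letters, so it
  suffices to prove the claim for finite strings $v,w$ of equal length.

  ($\Rightarrow$) Consider a renaming step $xy\mapsto x((a\,b)\cdot y)$. It
  changes neither $x$ nor the positions of the bars. Take a plain letter $c$
  in $y$. If the name $c$ occurs earlier in $y$, the link of this letter points
  into $y$, and permuting the names in $y$ does not move it. Otherwise
  $c\ne a$, because $y$ begins with $\new a$, and $c\neq b$, because $b$ does
  not occur in $y$. Then the swap fixes $c$, and the link is $\last_x(|x|,c)$
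  in both strings.

  ($\Leftarrow$) Clean $v$ and $w$ using the same names $c_n$. By
  ($\Rightarrow$), the results $\widehat v$ and $\widehat w$ have equal link
  maps. So they have the same bar positions, and they agree there. At a plain
  position, the letter is either the link itself or the name carried at the
  earlier position to which the link points. By induction on positions,
  $\widehat v=\widehat w$. Hence $v=_\alpha w$.

\item ($\Rightarrow$) We have $\lambda_w=\lambda_{w'}\seq\lambda_u$ by part~1
  and~\eqref{eq:restrict}.

  ($\Leftarrow$) Obtain $w'$ from $u$ by putting bars at the bar positions of
  $w$. Then $\lambda_{w'}=\lambda_w$ by~\eqref{eq:restrict}, so $w'=_\alpha w$
  by part~1.\qedhere
\end{enumerate}
\end{proof}

\section{B\"uchi RNNAs}

We recall the automaton model and the one property of its transitions that we
need.

\begin{defn}[B\"uchi RNNA~\cite{SKMW17,UHMS21}]
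A \emph{B\"uchi RNNA} $A=(Q,R,q_0,F)$ consists of an orbit-finite nominal set
$Q$, a state $q_0\in Q$, and equivariant sets $F\seq Q$ and
$R\seq Q\times\barA\times Q$. Elements of $R$ are written $q\xto{\sigma}q'$.
It is required that
\begin{enumerate}
\item $q\xto{\new a}q'$ and $\abs{a}q'=\abs{b}q''$ imply
  $q\xto{\new b}q''$ (\emph{$\alpha$-invariance});
\item for every $q$, both $\{(a,q') : q\xto{a}q'\}$ and
  $\{\abs{a}q' : q\xto{\new a}q'\}$ are finite (\emph{finite branching}).
\end{enumerate}
The \emph{degree} $\degree(A)$ is the largest size of $\supp(q)$ for $q\in Q$.
The set $L_{0,\omega}(A)$ of \emph{accepted} strings contains
$\sigma_1\sigma_2\cdots$ iff there is a run
$q_0\xto{\sigma_1}q_1\xto{\sigma_2}\cdots$ that visits $F$ infinitely often.
The \emph{bar $\omega$-language} and the \emph{data $\omega$-language} of $A$
are
\[
  L_{\alpha,\omega}(A)=\{[v]_\alpha : v\in L_{0,\omega}(A)\},
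  \qquad
  D_\omega(A)=\{\ub(w) : [w]_\alpha\in L_{\alpha,\omega}(A)\}.
\]
\end{defn}

\noindent By Proposition~\ref{prop:links}.2, for every $u\in\names^\omega$ we
have
\begin{equation}\label{eq:data}
  u\in D_\omega(A)\quad\text{iff}\quad
  \lambda_v\seq\lambda_u\text{ for some }v\in L_{0,\omega}(A).
\end{equation}
The following is essentially \cite[Lem.~5.4]{SKMW17}; we include the proof.

\begin{lemma}\label{lem:supp}
Let $A=(Q,R,q_0,F)$ be a B\"uchi RNNA.
\begin{enumerate}
\item If $q\xto{\sigma}q'$ and $\sigma$ carries $a$, then
  $\supp(q')\seq\supp(q)\cup\{a\}$. If $\sigma$ is plain, then also
  $a\in\supp(q)$.
\item If $A$ accepts $v$, then every name in the range of $\lambda_v$ lies in
  $\supp(q_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item Let $Y$ be either of the two finite sets in the branching condition for
  $q$. We must show that $\supp(y)\seq\supp(q)$ for all $y\in Y$. Suppose that
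  $b\in\supp(y)\setminus\supp(q)$. For each of the infinitely many names
  $c\notin\supp(q)$, the swap $(b\,c)$ fixes $q$. So $Y$ contains
  $(b\,c)\cdot y$, which has $c$ in its support. This is impossible since $Y$
  is finite.
\item Let $\lambda_v(n)=a\in\names$, and let $q_0,q_1,\ldots$ be a run for
  $v$. By part~1, $a\in\supp(q_{n-1})$. None of the first $n-1$ letters carries
  $a$, so applying part~1 backwards along the run gives
  $a\in\supp(q_0)$.\qedhere
\end{enumerate}
\end{proof}

\section{The Matching Construction}

Fix a finite set $S\seq\names$. We show how to compare the links of a string
over $\barS$ with those of an arbitrary bar string while reading both. The
symbol $\bowtie$ stands for one of the two \emph{modes} $=$ and $\seq$.

\begin{defn}[Matching]
A \emph{matching} is a partial injective map $M$ from $S$ to $\names$. Let
$\tau\in\barS$ carry $s$ and let $\sigma\in\barA$ carry $a$. The \emph{update}
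of $M$ by these letters is the matching
\[
  M[\tau,\sigma]=\{(s',a')\in M : s'\ne s\text{ and }a'\neq a\}\cup\{(s,a)\}.
\]
We say that $M$ \emph{admits} $(\tau,\sigma)$
\begin{itemize}
\item \emph{in mode $=$} if both are bar letters, or both are plain and
  $(s,a)\in M$;
\item \emph{in mode $\seq$} if $\sigma$ is a bar letter, or both are plain and
  $(s,a)\in M$.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:match}
Let $w=\tau_1\tau_2\cdots\in\barS^\omega$ and
$v=\sigma_1\sigma_2\cdots\in\barA^\omega$. Put $M_0=\id_S$ and
$M_n=M_{n-1}[\tau_n,\sigma_n]$. Then $\lambda_v\bowtie\lambda_w$ if and only
if $M_{n-1}$ admits $(\tau_n,\sigma_n)$ in mode $\bowtie$ for all $n\ge 1$.
\end{lemma}

\begin{proof}
Let $\tau_n$ carry $s_n$ and let $\sigma_n$ carry $a_n$. We claim that
\[
  M_n=\{(s,a)\in S\times\names : \last_w(n,s)=\last_v(n,a)\}.
\]
For $n=0$ both sides are $\id_S$. In passing from $n-1$ to $n$, the value of
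$\last_w$ at $s_n$ and the value of $\last_v$ at $a_n$ become $n$. All other
values are unchanged, and so differ from $n$. The effect on the right-hand
side is exactly the update by $(\tau_n,\sigma_n)$, which proves the claim.

Consequently, if $\tau_n$ and $\sigma_n$ are plain, then
$(s_n,a_n)\in M_{n-1}$ iff $\lambda_w(n)=\lambda_v(n)$. Since a link map is
undefined exactly at the bar positions, the lemma follows.
\end{proof}

\noindent A greedy choice of letters now brings every accepted string into a
finite alphabet.

\begin{lemma}\label{lem:few}
Let $A$ be a B\"uchi RNNA with initial state $q_0$ such that $\supp(q_0)\seq S$
and $|S|>\degree(A)$. Then every $v\in L_{0,\omega}(A)$ is $\alpha$-equivalent
to some $w\in\barS^\omega$.
\end{lemma}

\begin{proof}
Let $q_0\xto{\sigma_1}q_1\xto{\sigma_2}\cdots$ be a run for $v$, where
$\sigma_n$ carries $a_n$. We choose $\tau_1,\tau_2,\ldots$ successively so that
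the matchings of Lemma~\ref{lem:match} satisfy $\supp(q_n)\seq\ran(M_n)$. This
holds for $n=0$ by assumption. Let $n\geq 1$.
\begin{itemize}
\item If $\sigma_n$ is plain, then $a_n\in\supp(q_{n-1})$ by
  Lemma~\ref{lem:supp}.1. So $(s,a_n)\in M_{n-1}$ for some $s$. Put
  $\tau_n=s$.
\item If $\sigma_n$ is a bar letter, take $s\in S$ that $M_{n-1}$ does not map
  into $\supp(q_{n-1})$. It exists because $M_{n-1}$ is injective and
  $|S|>\degree(A)$. Put $\tau_n=\new s$.
\end{itemize}
In both cases $M_{n-1}$ admits $(\tau_n,\sigma_n)$ in mode $=$, and
$\ran(M_n)\supseteq\supp(q_{n-1})\cup\{a_n\}\supseteq\supp(q_n)$. By
Lemma~\ref{lem:match}, the string $w=\tau_1\tau_2\cdots$ has the same links as
$v$. Hence $w=_\alpha v$ by Proposition~\ref{prop:links}.1.
\end{proof}

\begin{proposition}\label{prop:regular}
Let $A=(Q,R,q_0,F)$ be a B\"uchi RNNA with $k$ orbits of states and degree $m$.
For either mode $\bowtie$, the language
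\[
  L_S^{\bowtie}(A)=\{w\in\barS^\omega :
  \lambda_v\bowtie\lambda_w\text{ for some }v\in L_{0,\omega}(A)\}
\]
is accepted by a B\"uchi automaton with at most $k\,(m+2)^{|S|}$ states.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Form the following infinite B\"uchi automaton $P$ over $\barS$. Its
  states are the pairs $(q,M)$ of a state of $A$ and a matching. The initial
  state is $(q_0,\id_S)$, and $(q,M)$ is final iff $q\in F$. The transitions are
  \[
    (q,M)\xto{\tau}(q',M[\tau,\sigma])
    \qquad\text{whenever $q\xto{\sigma}q'$ and $M$ admits $(\tau,\sigma)$ in
    mode $\bowtie$.}
  \]
  By Lemma~\ref{lem:match}, $P$ accepts $L_S^{\bowtie}(A)$.

\item Let permutations act on the states of $P$ by
  $\pi\cdot(q,M)=(\pi\cdot q,\pi\circ M)$. This action preserves finality.
  Moreover, $x\xto{\tau}y$ implies $\pi\cdot x\xto{\tau}\pi\cdot y$ with the
  \emph{same} label $\tau$: just replace $\sigma$ by $\pi\cdot\sigma$.

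  Let $P'$ be the quotient automaton. Its states are the orbits $[x]$, and its
  transitions, initial state and final states are the images of those of $P$.
  Every run of $P$ projects to a run of $P'$. Conversely, suppose that
  $[x]\xto{\tau}[y]$ is the image of $x'\xto{\tau}y'$, where $x=\pi\cdot x'$.
  Then $x\xto{\tau}\pi\cdot y'$ and $\pi\cdot y'\in[y]$. So every run of $P'$
  lifts, one step at a time, to a run of $P$ from $(q_0,\id_S)$. Thus $P$ and
  $P'$ accept the same language.

\item It remains to count orbits. Each contains a pair $(p,M)$ where $p$ is one
  of $k$ fixed orbit representatives of $Q$. For every $s\in S$, record whether
  $M(s)$ is undefined, lies outside $\supp(p)$, or lies in $\supp(p)$, and in
  the last case record its value. There are at most $(m+2)^{|S|}$ such records.
  Since matchings are injective, two matchings with the same record differ by a
  permutation that fixes $\supp(p)$ pointwise, and hence fixes $p$. So $p$ and
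  the record determine the orbit.\qedhere
\end{enumerate}
\end{proof}

\section{Decidability of Inclusion}

We now combine the above results with the classical fact that, given two finite
nondeterministic B\"uchi automata over a common finite alphabet, language
inclusion is decidable in space polynomial in their size~\cite{SVW87,KV96}.

\begin{rem}\label{rem:input}
Automata are given in the usual finite presentation. An orbit of states is
described by a representative $p$, the set $\supp(p)$, and the group of
permutations of $\supp(p)$ that fix $p$ \cite[Thm.~5.13]{Pitts13}. A state
$\pi\cdot p$ is written as $p$ together with the restriction of $\pi$ to
$\supp(p)$. The sets $R$ and $F$ are given by one member of each of their
orbits. Equality of states is then a membership test in one of the groups, and
membership in $R$ or $F$ is tested by trying all renamings of the listed
members. For $k$ orbits and degree $m$, these tests take work space polynomial
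in $k$ and $m$.
\end{rem}

\begin{theorem}\label{thm:main}
Let $A$ and $B$ be B\"uchi RNNAs with $k_A$ and $k_B$ orbits of states and
degrees $m_A$ and $m_B$. Both
$L_{\alpha,\omega}(A)\seq L_{\alpha,\omega}(B)$ and
$D_\omega(A)\seq D_\omega(B)$ are decidable in space polynomial in
\[
  N=k_A\,(m_A+2)^{m_A+1}+k_B\,(m_B+2)^{m_A+1}.
\]
In particular, both problems are in parametrized polynomial space, with the
degrees as the parameter.
\end{theorem}

\begin{proof}
Let $q_A$ and $q_B$ be the initial states. Choose $S\supseteq\supp(q_A)$ with
$|S|=m_A+1$.
\begin{enumerate}
\item We first show that
  \[
    L_{\alpha,\omega}(A)\seq L_{\alpha,\omega}(B)
    \qquad\text{iff}\qquad L_S^{=}(A)\seq L_S^{=}(B).
  \]
  By Proposition~\ref{prop:links}.1, for $X\in\{A,B\}$ the language
  $L_S^{=}(X)$ consists of those $w\in\barS^\omega$ with
  $[w]_\alpha\in L_{\alpha,\omega}(X)$. This gives ($\Rightarrow$). It also
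  gives ($\Leftarrow$), since every class in $L_{\alpha,\omega}(A)$ has a member
  in $\barS^\omega$ by Lemma~\ref{lem:few}.

\item Next we show that
  \[
    D_\omega(A)\seq D_\omega(B)
    \qquad\text{iff}\qquad L_S^{=}(A)\seq L_S^{\seq}(B).
  \]
  ($\Leftarrow$) Let $u\in D_\omega(A)$. By~\eqref{eq:data} and
  Lemma~\ref{lem:few}, there is $w\in L_S^{=}(A)$ with
  $\lambda_w\seq\lambda_u$. By hypothesis, $B$ accepts some $v$ with
  $\lambda_v\seq\lambda_w$. Then $\lambda_v\seq\lambda_u$, so
  $u\in D_\omega(B)$ by~\eqref{eq:data}.

  ($\Rightarrow$) Let $w\in L_S^{=}(A)$. Apply Lemma~\ref{lem:clean} with names
  $c_n\notin S\cup\supp(q_B)$, and put $u=\ub(\widehat w)$. Then
  $u\in D_\omega(A)\seq D_\omega(B)$, so by~\eqref{eq:data} the automaton $B$
  accepts some $v$ with $\lambda_v\seq\lambda_u$. At a bar position $n$ of $w$
  we have $\lambda_u(n)=c_n$, and $\lambda_v$ cannot take this value by
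  Lemma~\ref{lem:supp}.2. So $\lambda_v$ is defined only at plain positions of
  $w$. There, $\lambda_u$ agrees with $\lambda_{\widehat w}=\lambda_w$. Hence
  $\lambda_v\seq\lambda_w$, that is, $w\in L_S^{\seq}(B)$.

\item By Proposition~\ref{prop:regular}, each of the two problems is thereby
  reduced to inclusion between two B\"uchi automata over $\barS$ with at most
  $N$ states in total. It remains to construct these automata in space
  polynomial in $N$.

  Consider the automaton $P$ built from a B\"uchi RNNA with $k$ orbits, degree
  $m$ and initial state $q_0$. Fix a set $T\supseteq S\cup\supp(q_0)$ of
  $|S|+m+1$ names. By Lemma~\ref{lem:supp}.1, the two endpoints of a transition
  of $P$ involve only the names in $\supp(q)\cup\ran(M)$ and the name carried
  by $\sigma$, so at most $|T|$ names. Hence every state and every transition
  of $P'$ is the image of one whose names lie in $T$. Two states with names in
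  $T$ share an orbit iff a permutation of $T$ maps one to the other. By
  Remark~\ref{rem:input}, we can run through these states, transitions and
  permutations in space polynomial in $k$, $m$ and $|S|$. Keeping one
  representative per orbit, we obtain $P'$.\qedhere
\end{enumerate}
\end{proof}

\begin{rem}
Put $s=m_A+1$. We have $(m_A+2)^s\le 3s^s$, and the inequality $t\le 2^t$ for
$t=(m_B+2)/s$ gives $(m_B+2)^s\le 2^{m_B+2}s^s$. Therefore
\[
  N\in\mathcal{O}\bigl(k_A\,2^{s\log s}+k_B\,2^{m_B+s\log s}\bigr),
\]
which is the bound obtained in~\cite[Sec.~6]{UHMS21}. The form of $N$ shows
moreover that polynomial space suffices as soon as the degree of $A$ alone is
bounded.
\end{rem}

\section{Relation to Name Dropping}

The proof in~\cite{UHMS21} constructs an automaton that literally accepts every
$\alpha$-variant of an accepted string. It therefore has to turn a run on one
string into a run on another. The names that a state may keep depend on the
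unread part of the input. For this reason the transformation is first carried
out on finite runs, and K\H{o}nig's lemma is needed to reach infinite ones.

The automaton $P$ of Proposition~\ref{prop:regular} instead guesses an
unmodified run of $A$, and the matching depends only on the past. No name is
ever removed from a state. A name merely loses its partner in $S$ when that
partner is bound again. There is thus no need for registers, which is why
strong nominal sets do not appear. The separate argument for data languages
in~\cite{SKMW17,UHMS21}, based on an order that adds bars to a string, becomes
the choice of the mode $\seq$: adding a bar deletes one link and changes no
other.

Note also that we never used $\alpha$-invariance of transitions, and that
finite branching entered only through Lemma~\ref{lem:supp}.

\section{Conclusions and Future Work}

We have reproved the inclusion theorem for B\"uchi RNNAs, for bar languages and
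data languages and with the original space bound, from a description of both
semantics by links and a single product construction. Since the construction
leaves runs intact, it may also shorten the corresponding arguments for trees
and for deallocation~\cite{PS24,PMS26}.

Our argument does not settle the question, raised in~\cite{UHMS21}, of whether
inclusion remains decidable when only data words with finitely many names are
considered. The word $\ub(\widehat w)$ in the proof of Theorem~\ref{thm:main}
generally contains infinitely many.

\begin{thebibliography}{99}

\bibitem{Baker93}
B.~S. Baker.
A theory of parameterized pattern matching: algorithms and applications.
In \emph{Proc.\ STOC 1993}, pages 71--80. ACM, 1993.

\bibitem{BDMSS11}
M.~Boja\'nczyk, C.~David, A.~Muscholl, T.~Schwentick, and L.~Segoufin.
Two-variable logic on data words.
\emph{ACM Trans.\ Comput.\ Log.}, 12(4), 2011.

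\bibitem{BKL14}
M.~Boja\'nczyk, B.~Klin, and S.~Lasota.
Automata theory in nominal sets.
\emph{Log.\ Methods Comput.\ Sci.}, 10(3), 2014.

\bibitem{BHLM14}
B.~Bollig, P.~Habermehl, M.~Leucker, and B.~Monmege.
A robust class of data languages and an application to learning.
\emph{Log.\ Methods Comput.\ Sci.}, 10(4:19), 2014.

\bibitem{dB72}
N.~G. de~Bruijn.
Lambda calculus notation with nameless dummies, a tool for automatic formula
manipulation, with application to the Church--Rosser theorem.
\emph{Indag.\ Math.}, 34:381--392, 1972.

\bibitem{FMRU25}
F.~Frank, S.~Milius, J.~Rot, and H.~Urbat.
Learning automata with name allocation.
arXiv:2502.11947, 2025.

\bibitem{KF94}
M.~Kaminski and N.~Francez.
Finite-memory automata.
\emph{Theoret.\ Comput.\ Sci.}, 134(2):329--363, 1994.

\bibitem{KV96}
O.~Kupferman and M.~Y. Vardi.
Verification of fair transition systems.
In \emph{Proc.\ CAV 1996}. Springer, 1996.

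\bibitem{Pitts13}
A.~M. Pitts.
\emph{Nominal Sets: Names and Symmetry in Computer Science}.
Cambridge University Press, 2013.

\bibitem{PMS26}
S.~Prucker, S.~Milius, and L.~Schr\"oder.
Nominal automata with name deallocation.
arXiv:2603.24468, 2026.

\bibitem{PS24}
S.~Prucker and L.~Schr\"oder.
Nominal tree automata with name allocation.
In \emph{Proc.\ CONCUR 2024}, LIPIcs 311, article 35, 2024.

\bibitem{SKMW17}
L.~Schr\"oder, D.~Kozen, S.~Milius, and T.~Wi{\ss}mann.
Nominal automata with name binding.
In \emph{Proc.\ FoSSaCS 2017}. Springer, 2017. arXiv:1603.01455.

\bibitem{SVW87}
A.~P. Sistla, M.~Y. Vardi, and P.~Wolper.
The complementation problem for B\"uchi automata with applications to temporal
logic.
\emph{Theoret.\ Comput.\ Sci.}, 49:217--237, 1987.

\bibitem{UHMS21}
H.~Urbat, D.~Hausmann, S.~Milius, and L.~Schr\"oder.
Nominal B\"uchi automata with name allocation.
In \emph{Proc.\ CONCUR 2021}, LIPIcs 203, 2021. arXiv:2107.03213.

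\end{thebibliography}

\end{document}
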